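\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}
\newenvironment{pf}{\proof[\proofname]}{\endproof}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\ket}{\mathrm{k\acute et}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Proper base change for spaces of ratios\\ of log schemes}
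\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a proper base change theorem for the projection from the space of ratios of a log scheme. It follows that an fs log scheme and its space of ratios have the same cohomology, with no hypothesis on the dimension or the characteristic, and also for non-commutative or unbounded coefficients. We determine for which log structures the local form of this invariance holds.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{MSC2020: Primary 14A21; Secondary 14F20, 18F20}
\footnote[0]{Keywords: log scheme, ratio space, proper base change, non-abelian cohomology}

\section*{Contents}

\noindent\S\ref{s:intro}. Introduction

\noindent\S\ref{s:def}. Ratio spaces of monoids and of sites

\noindent\S\ref{s:monoid}. Sheaves on the ratio space of a monoid

\noindent\S\ref{s:coh}. Proper base change and invariance of cohomologies

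\noindent\S\ref{s:ex}. Unbounded complexes in infinite rank

\noindent\S\ref{s:GAGA}. Non-commutative GAGA and change of base field

\noindent References

\section{Introduction}\label{s:intro}

The space of ratios $S_{[:]}$ of an fs log analytic space $S$ comes from the work of Kato, Nakayama and Usui on degenerations of Hodge structures (\cite{KNU4}). There the projection $\pi:S_{[:]}\to S$ is proper and separated, and its fibers are weakly contractible manifolds with boundary, so it preserves cohomology (\cite{KNUcon}). In \cite{KNU} the same authors define $S_{[:]}$ for an fs log scheme, with Zariski, \'etale and kummer \'etale (k\'et) topologies. These are applied to Shimura varieties in \cite{FKKN}. The algebraic $\pi$ is not separated, and the topological proper base change theorem does not apply to it.

The main result of \cite{KNU} (Theorem 2.8) is that $H^m(S,F)\cong H^m(S_{[:]},F)$ for abelian sheaves $F$ on $S$. For the \'etale topology, it assumes that $S$ is locally of finite dimension. For the k\'et topology, it assumes in addition that the locus of non-trivial log structure is locally of equal characteristic. This excludes, for instance, a semistable curve over $\Z_p$ with the log structure of a horizontal divisor. An extension to non-commutative $H^1$ is stated as an expectation in \cite{KNU} Remark 5.4 (see also \cite{FKKN} Remark 3.11).

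In this paper, we show that $\pi$ satisfies proper base change for all sheaves on $S_{[:]}$. As a result, the invariance holds for every fs log scheme in all three topologies, and for non-commutative coefficients and unbounded complexes as well (Theorem \ref{t:fs}). Finiteness of the log structure is not needed either. For an arbitrary log structure, $F\to R\pi_*\pi^*F$ is an isomorphism for all abelian sheaves $F$ if and only if no stalk of the log structure has a non-unit $f$ such that $f^{n+1}$ divides $f^n$ for some $n$ (Theorem \ref{t:gen}). All integral log structures satisfy this condition. In place of the induction on $\dim S$ in \cite{KNU}, we compute the stalks of $\pi_*$ on spaces attached to finitely generated monoids.

Section \ref{s:def} contains the definitions and the statements. Section \ref{s:monoid} treats a single monoid, and the theorems are proved in Section \ref{s:coh}. Section \ref{s:ex} shows that the statements on unbounded complexes can fail for monoids of infinite rank. In Section \ref{s:GAGA}, we obtain the non-commutative forms of the two comparison theorems in \cite{KNU} Section 5.

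\bigskip

\noindent Convention. Monoids are commutative and written multiplicatively. A homomorphism is \emph{local} if it sends non-units to non-units. The empty set is a prime ideal, and $P_\pe$ is obtained from $P$ by inverting the elements outside the prime ideal $\pe$. The dimension of a compact Hausdorff space is its covering dimension.

To treat all coefficients at once, we use sheaves of spaces ($\infty$-groupoids) as in \cite{HTT}; the translation into cohomology is in \ref{translate}. \emph{Truncated} means $n$-truncated for some $n$. On sites, we work with hypercomplete sheaves, so that equivalences are detected at a conservative set of points. On the topological spaces in Section \ref{s:monoid}, we allow all sheaves. Truncated sheaves are hypercomplete, and so are all sheaves on a finite-dimensional compact Hausdorff space (\cite{HTT} 7.2.3.6, 7.2.1.12). We often omit inverse image functors from the notation.

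\section{Ratio spaces of monoids and of sites}\label{s:def}

We extend the definitions of \cite{KNU} to arbitrary monoids and state the main theorems.

\begin{para}\label{Sigma}
For a monoid $P$, let $\Sigma(P)$ be the set of maps $r:P\times P\to[0,\infty]$ for which there is a prime ideal $\pe$ with the following properties.

\smallskip

(i) If $h\notin\pe$, then $r(f,h)=\infty$ for all $f$.

(ii) If $h\in\pe$, then $r(-,h)$ is a homomorphism from $P$ to the additive monoid $[0,\infty]$, and it vanishes outside $\pe$.

(iii) If $f,g,h\in\pe$, then $r(g,f)=r(f,g)^{-1}$, and $r(f,g)r(g,h)=r(f,h)$ unless $\{r(f,g),r(g,h)\}=\{0,\infty\}$.

\smallskip

\noindent Then $\pe=\{h\mid r(h,h)=1\}$; we denote it by $\pe(r)$. We give $\Sigma(P)$ the topology generated by the sets $\{r(f,g)>a\}$, where $f,g\in P$ and $0<a<\infty$. Let $R(P)$ be the subspace where $\pe(r)=P\smallsetminus P^\times$. For a sharp fs monoid, this is the space of ratios of \cite{KNU4}, a ratio being extended by $r(1,1)=\infty$.
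\end{para}

\begin{para}\label{elem}
The following facts are immediate from the definition.

(1) A homomorphism $P\to Q$ induces a continuous map $\Sigma(Q)\to\Sigma(P)$. If it is local, it sends $R(Q)$ into $R(P)$.

(2) The map $\Sigma(P)\to\Spec P$, $r\mapsto\pe(r)$, is continuous, and its fiber over $\pe$ is $R(P_\pe)$. The point $\eta$ given by $r\equiv\infty$ lies in every non-empty open set of $\Sigma(P)$.

(3) We have $R(P)=R(P/P^\times)$. If $P\subset Q$ are sharp and each element of $Q$ has a positive power in $P$, then $R(Q)=R(P)$, because $r(f^n,g^n)=r(f,g)$.

(4) $R(P)$ is a closed subspace of $[0,\infty]^{P\times P}$ for the usual product topology, hence compact Hausdorff. If $P=\varinjlim P_i$ is a filtered colimit along local homomorphisms, then $R(P)=\varprojlim R(P_i)$. If $f_1,\dots,f_n$ generate $P$, the values $r(f_i,f_j)$ determine $r$, so $R(P)$ is finite-dimensional.
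\end{para}

\begin{para}\label{paradox}
An element $f\in P$ is \emph{paradoxical} if it is not a unit and $f^{n+1}$ divides $f^n$ for some $n\geq1$. We call $P$ \emph{non-paradoxical} if it has no such element. Integral monoids are non-paradoxical. If $P$ is non-paradoxical, so is $P/P^\times$, and so is every monoid which has a local homomorphism to $P$.
\end{para}

\begin{para}\label{site}
Let $\cC$ be a site with finite limits, $X$ a conservative set of points of $\cC$, and $M$ a presheaf of monoids on $\cC$. For $U\in\cC$ and $x\in X$, let $U_x$ be the stalk of $U$ at $x$, and put
$$U^\sharp=\{(x,u,r)\mid x\in X,\ u\in U_x,\ r\in R(M_x)\}.$$
Each $u$ gives a homomorphism $M(U)\to M_x$, whence a map $q_U:U^\sharp\to\Sigma(M(U))$. A morphism $g:U'\to U$ induces $g^\sharp:U'^\sharp\to U^\sharp$. The sets $g^\sharp(q_{U'}^{-1}W)$, with $W$ open in $\Sigma(M(U'))$, are stable under finite intersections, because stalks commute with fiber products. We take them as a basis of a topology on $U^\sharp$.

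Let $\cC_{[:]}$ be the site of pairs $(U,V)$ with $U\in\cC$ and $V$ open in $U^\sharp$. Morphisms are the morphisms of $\cC$ which respect the open sets, and coverings are the families which are jointly surjective on the open sets. This site has finite limits.
\end{para}

\begin{para}\label{fiber}
The functor $U\mapsto(U,U^\sharp)$ defines a morphism of topoi $\pi:\cC_{[:]}\to\cC$. For $x\in X$, the set $\{(u,r)\mid(x,u,r)\in V\}$ is open in $U_x\times R(M_x)$, where $U_x$ is discrete. So it is a sheaf of sets on $R(M_x)$. As a functor of $(U,V)$, it preserves finite limits and sends coverings to surjections. It therefore defines a morphism of topoi
$$i_x:R(M_x)\to\cC_{[:]},$$
and $\pi i_x$ factors through the point $x$. Each $r\in R(M_x)$ gives a point $(x,r)$ of $\cC_{[:]}$. These points form a conservative set, by the definition of coverings.
\end{para}

\begin{para}\label{logsch}
Let $S$ be a log scheme. We apply \ref{site} to $\cC=S_\tau$ and $M(U)=\Gamma(U,M_U)$ in the following cases, and write $S_{[:],\tau}$ for $\cC_{[:]}$.

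\smallskip

(a) $\tau=\Zar$, the log structure comes from the Zariski site, and $X=S$.

(b) $\tau=\et$, the log structure is arbitrary, and $X$ consists of geometric points.

(c) $\tau=\ket$, $S$ is fs, and $X$ consists of log geometric points (see \cite{I}).

\smallskip

\noindent If $S$ is fs and $x$ lies over $s$, then $M_x$ is integral, and $R(M_x)=R((M_S/\cO_S^\times)_{\bar s})$ by \ref{elem} (3). In particular $R(M_x)$ is finite-dimensional.
\end{para}

\begin{para}\label{compare}
We check that for fs $S$ these topoi are those of \cite{KNU} Section 2. In case (a), $S^\sharp$ is the set $S_{[:]}$ of \cite{KNU}. The topology there is generated by the local conditions ``$f$ and $g$ are both invertible, or $r(f,g)\in O$'', with $O$ open in $[0,\infty]$. For $O=(a,\infty]$, $[0,a)$ and $\emptyset$, these read $r(f,g)>a$, $r(g,f)>a^{-1}$ and $r(fg,fg)>1$. So the topologies agree, and $S_{[:],\Zar}$ gives the topos of sheaves on $S_{[:]}$.

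In cases (b) and (c), let $g:U'\to U$ be a morphism of $S_\tau$ between objects whose log structures come from the Zariski site. Modulo units, every section of $M_{U'}$ locally has a positive power coming from $M_U$. By \ref{elem} (3), $U'_{[:]}=U'\times_UU_{[:]}$ as topological spaces. Since $g$ is open, $g_{[:]}$ is open. By \ref{elem} (3) again, there is a natural surjection $c_U:U^\sharp\to U_{[:]}$. A (log) geometric point of $U$ lifts through any point of $U'$ above it, so
$$g^\sharp(c_{U'}^{-1}V')=c_U^{-1}(g_{[:]}V')\qquad\text{for all }V'\subset U'_{[:]}.$$
Hence $V\mapsto c_U^{-1}V$ is a bijection from the open sets of $U_{[:]}$ to those of $U^\sharp$, and it preserves and reflects coverings. The site of \cite{KNU} is thus a full subcategory of $S_{[:],\tau}$, with the same coverings, whose objects cover all objects. So the two topoi coincide.
\end{para}

Here is the result for fs log schemes. By a \emph{coefficient} we mean a sheaf of sets (with $m=0$), a sheaf of groups (with $m=0,1$), or a possibly unbounded complex of abelian sheaves (with $m\in\Z$).

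\begin{thm}\label{t:fs}
Let $S$ be an fs log scheme and let $\tau$ be as in $\ref{logsch}$.

$(1)$ For every coefficient $F$ on $S_\tau$, we have
$$H^m_\tau(S,F)\overset{\cong}\to H^m_\tau(S_{[:]},F).$$
More generally, $F\overset{\simeq}\to\pi_*\pi^*F$ for every sheaf of spaces $F$ on $S_\tau$.

$(2)$ For every coefficient $F$ on $S_{[:],\tau}$ and every $x\in X$, we have
$$(R^m\pi_*F)_x\overset{\cong}\to H^m(R(M_x),i_x^*F).$$
The formation of $R^m\pi_*F$ commutes with every strict base change $S'\to S$.

$(3)$ A sheaf of spaces on $S_{[:],\tau}$ comes from $S_\tau$ if and only if it is constant on each $R(M_x)$.
\end{thm}

This is a special case of the next theorem, which applies in particular to the \'etale site of any log scheme.

\begin{thm}\label{t:gen}
Let $\cC$, $X$ and $M$ be as in $\ref{site}$.

$(1)$ Let $x\in X$ be such that $M_x$ is non-paradoxical, and let $F$ be a sheaf of spaces on $\cC_{[:]}$. If $F$ is truncated or $R(M_x)$ is finite-dimensional, then
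$$(\pi_*F)_x\overset{\simeq}\to\Gamma(R(M_x),i_x^*F).$$

$(2)$ The following conditions are equivalent.

{\rm(a)} $M_x$ is non-paradoxical for all $x\in X$.

{\rm(b)} $E\overset{\simeq}\to\pi_*\pi^*E$ for all truncated sheaves of spaces $E$ on $\cC$.

{\rm(c)} $E\overset{\cong}\to R\pi_*\pi^*E$ for all abelian sheaves $E$ on $\cC$.

$(3)$ Assume {\rm(a)}. Then a truncated sheaf $F$ on $\cC_{[:]}$ comes from $\cC$ if and only if every $i_x^*F$ is constant. If all $R(M_x)$ are finite-dimensional, the word ``truncated'' can be dropped here and in {\rm(b)}.
\end{thm}

\begin{rem}
Condition (a) is weaker than integrality: it holds for the log point charted by $\langle f,g\mid fg=g\rangle$. It fails for $\Spec k$, $k$ a field, with the log structure $M=\cO$, for which $S_{[:]}$ is empty.
\end{rem}

\section{Sheaves on the ratio space of a monoid}\label{s:monoid}

The goal of this section is Proposition \ref{p:local}, on which the proof of Theorem \ref{t:gen} rests. We begin with two known facts on compact spaces.

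\begin{para}\label{shape}
A compact Hausdorff space $K$ has \emph{trivial shape} if $T\to\Gamma(K,T)$ is an equivalence for every space $T$, regarded as a constant sheaf. Such a $K$ is non-empty. A contractible compact Hausdorff space has trivial shape (\cite{HTT} 7.1.0.1).
\end{para}

\begin{lem}\label{l:VB}
Let $\nu:K\to L$ be a proper map of locally compact Hausdorff spaces whose fibers have trivial shape, and let $H$ be a sheaf of spaces on $L$. If $H$ is truncated, or if $L$ is compact and finite-dimensional, then $H\overset{\simeq}\to\nu_*\nu^*H$.
\end{lem}

\begin{pf}
By the proper base change theorem (\cite{HTT} 7.3.1.18), the stalk of $\nu_*\nu^*H$ at $y$ is $\Gamma(\nu^{-1}(y),H_y)=H_y$. Both sheaves are hypercomplete.
\end{pf}

\begin{lem}\label{l:cont}
Let $K=\varprojlim K_i$ be a cofiltered limit of compact Hausdorff spaces, with projections $p_i$ and transition maps $p_{ji}$. Let $F_i$ be sheaves of spaces on $K_i$ with a coherent system of maps $p_{ji}^*F_i\to F_j$. Then
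$$\varinjlim\Gamma(K_i,F_i)\overset{\simeq}\to\Gamma(K,\varinjlim p_i^*F_i).$$
\end{lem}

\begin{pf}
First consider spectral spaces and spectral maps instead. A sheaf on a spectral space is the same as a presheaf on the lattice of quasi-compact open sets which sends $\emptyset$ to a point and Mayer--Vietoris squares to cartesian squares (\cite{HTT} 7.3.5.2). The lattice of the limit is the colimit of the lattices. The colimit of the presheaf inverse images of the $F_i$ is $p_i^{-1}V\mapsto\varinjlim_jF_j(p_{ji}^{-1}V)$. It is already a sheaf, since filtered colimits commute with finite limits. This proves the spectral case.

Next we use the classical fact that a compact Hausdorff space $L$ is functorially a retract of a spectral space (cf.\ \cite{J} Chapter VII; for its use with sheaves of spaces, see \cite{A}). Let $\gamma L$ be the spectral space of prime filters in the lattice of open sets of $L$. Sending a point to its filter of neighborhoods gives a continuous map $L\to\gamma L$. Sending a prime filter to its unique limit gives a retraction $\rho:\gamma L\to L$, which is continuous because $L$ is regular. Both maps are natural in $L$. So the map in the lemma is a retract of the corresponding map for the system $(\gamma K_i,\rho^*F_i)$, which is an equivalence.
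\end{pf}

\begin{para}\label{Cp}
Let $\pe$ be a prime ideal of a monoid $P$, and put $Q=P\smallsetminus\pe$. Define a closed subset of $\Sigma(P)$ by
$$C(\pe)=\{r\mid r(g,f)=0\text{ for all }g\in Q,\ f\in\pe\}.$$
These sets and their product decomposition are adapted from \cite{KNU} 4.6 and 4.7.
\end{para}

\begin{lem}\label{l:prod}
There is a homeomorphism $C(\pe)\cong R(P_\pe)\times\Sigma(Q)$. It identifies the subspace $R(P_\pe)$ of $\Sigma(P)$ with $R(P_\pe)\times\{\eta\}$, and $C(\pe)\cap R(P)$ with $R(P_\pe)\times R(Q)$.
\end{lem}

\begin{pf}
Let $r\in C(\pe)$. Taking $g=1$ shows $\pe\subset\pe(r)$, and then $r=\infty$ on $\pe\times Q$ by \ref{Sigma} (i) and (iii). Let $r_1$ be equal to $r$ on $P\times\pe$ and to $\infty$ on $P\times Q$. Let $r_2$ be the restriction of $r$ to $Q\times Q$. Then $(r_1,r_2)\in R(P_\pe)\times\Sigma(Q)$.

Conversely, given such a pair, let $r$ be $r_2$ on $Q\times Q$ and $r_1$ elsewhere. We check \ref{Sigma} for the prime ideal $\pe\cup\pe(r_2)$. Conditions (i), (ii) and the first half of (iii) are clear. For the second half, we may assume that $f,g,h$ lie neither all in $\pe$ nor all in $Q$. Then either $\{r(f,g),r(g,h)\}=\{0,\infty\}$, or one of these two numbers is $0$ or $\infty$ and equals $r(f,h)$. In both cases (iii) holds.

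The two constructions are mutually inverse. Each coordinate on one side is constant or is a coordinate on the other side, so they are continuous. The last assertions follow from $\pe(r)=\pe\cup\pe(r_2)$ and $Q^\times=P^\times$.
\end{pf}

For fs monoids, the weak contractibility of $R(P)$ is proved in \cite{KNUcon} by explicit homotopies. We use convexity instead, which works for all monoids. The non-emptiness of $\Delta$ in the proof below is a case of Tarski's theorem on paradoxical elements (\cite{T}).

\begin{prop}\label{p:shape}
If $P$ has a paradoxical element, then $R(P)$ is empty. Otherwise $R(P)$ has trivial shape.
\end{prop}

\begin{pf}
If $f$ is a non-unit, $f^{n+1}g=f^n$ and $r\in R(P)$, then $n=r(f^n,f)\geq n+1$, which is absurd.

Assume that $P$ is non-paradoxical. We may assume that $P$ is sharp. By \ref{elem} (4) and Lemma \ref{l:cont}, we may assume that it is generated by finitely many non-units $f_1,\dots,f_l$. We use induction on $l$. If $l=0$, $R(P)$ is a point. Let $l>0$, put $h=f_1\cdots f_l$, and let $\Delta$ be the set of homomorphisms $N$ from $P$ to the additive monoid $\R_{\geq0}$ with $N(h)=1$. This is a compact convex subset of $\R^l$.

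Suppose that $\Delta$ is empty. By Farkas' lemma, $h^{-1}$ lies in the cone generated by $P$ in $P^\gp\otimes\Q$. So $h^mg=1$ in $P^\gp$ for some $m\geq1$ and $g\in P$, that is, $h^mgc=c$ for some $c\in P$. Since $c$ divides some $h^n$ with $n\geq 1$, we get $h^{m+n}g=h^n$. Thus $h$ is paradoxical, a contradiction. Hence $\Delta$ is non-empty, and so it is contractible.

For $r\in R(P)$, we have $\sum_ir(f_i,h)=r(h,h)=1$. So $r\mapsto r(-,h)$ is a continuous map $\nu:R(P)\to\Delta$. Let $N\in\Delta$, $\pe=\{f\mid N(f)>0\}$ and $Q=P\smallsetminus\pe$. By \ref{Sigma} (iii), $\nu(r)=N$ if and only if $r(f,g)=N(f)/N(g)$ for all $f\in P$ and $g\in\pe$. By Lemma \ref{l:prod}, $\nu^{-1}(N)\cong R(Q)$. The monoid $Q$ is non-paradoxical and is generated by a proper subset of the $f_i$. So the fibers of $\nu$ have trivial shape by induction, and we conclude by Lemma \ref{l:VB}.
\end{pf}

\begin{prop}\label{p:local}
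Let $P$ be a finitely generated non-paradoxical monoid. Then for every sheaf of spaces $G$ on $\Sigma(P)$, we have
$$\Gamma(\Sigma(P),G)\overset{\simeq}\to\Gamma(R(P),G).$$
\end{prop}

\begin{pf}
The sheaves $G$ with this property are stable under finite limits. Let $j_\pe:R(P_\pe)\to\Sigma(P)$ be the inclusions of the finitely many fibers of $\Sigma(P)\to\Spec P$. We claim that every sheaf is obtained by finite limits from sheaves of the form $j_{\pe*}H$. Indeed, let $Z$ be the inverse image of a non-empty closed subset of $\Spec P$, and let $\pe$ be minimal in that subset. Then $j:R(P_\pe)\to Z$ is an open immersion. If $i$ is its closed complement, every sheaf $G$ on $Z$ is the fiber product of $j_*j^*G$ and $i_*i^*G$ over $i_*i^*j_*j^*G$ (\cite{HA} A.8). The claim follows by induction on the number of prime ideals.

So we may assume $G=j_{\pe*}H$. Put $Q=P\smallsetminus\pe$, and factor $j_\pe$ as
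$$R(P_\pe)\overset{e}\to R(P_\pe)\times\Sigma(Q)=C(\pe)\overset{c}\to\Sigma(P),\qquad e(r)=(r,\eta).$$
Let $\pr:C(\pe)\to R(P_\pe)$ be the first projection. Since $\eta$ lies in every non-empty open set of $\Sigma(Q)$, we have $\pr(O)=e^{-1}(O)$ for every open set $O$ of $C(\pe)$. So the presheaf inverse image $O\mapsto H(\pr(O))$ is the sheaf $e_*H$. That is, $e_*H=\pr^*H$ (compare \cite{KNU} Lemma 4.4).

Thus $G=c_*\pr^*H$. As $c$ is a closed immersion, $c_*$ commutes with restriction to $R(P)$ (\cite{HTT} 7.3.2). The map in the proposition is therefore the second arrow in
$$\Gamma(R(P_\pe),H)\to\Gamma(C(\pe),\pr^*H)\to\Gamma(R(P_\pe)\times R(Q),\pr^*H).$$
The first arrow is an equivalence because $\pr^*H=e_*H$. The inclusion $Q\to P$ is local, so $R(Q)$ has trivial shape by Proposition \ref{p:shape}. Since $R(P_\pe)$ is compact and finite-dimensional, the composite is an equivalence by Lemma \ref{l:VB}.
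\end{pf}

\section{Proper base change and invariance of cohomologies}\label{s:coh}

We prove Theorem \ref{t:gen}, and then deduce Theorem \ref{t:fs}.

\begin{para}\label{Lambda}
Fix $x\in X$. A neighborhood of $x$ is a pair $(U,u)$ with $u\in U_x$. Let $\Lambda$ be the category of triples $\lambda=(U,u,A)$, where $(U,u)$ is a neighborhood of $x$ and $A\subset M(U)$ is a finitely generated submonoid such that $A\to M_x$ is local. A morphism $(U,u,A)\to(U',u',A')$ is a morphism of neighborhoods $(U',u')\to(U,u)$ which carries $A$ into $A'$. Such a homomorphism $A\to A'$ is local.

\smallskip

\noindent$(*)$ For every neighborhood $(U,u)$ and every finite set $B\subset M(U)$, there are $(U',u',A')\in\Lambda$ and a morphism $(U',u')\to(U,u)$ which carries $B$ into $A'$.

\smallskip

\noindent Indeed, choose $(U',u')$ so that the elements of $B$ which are invertible in $M_x$ become invertible in $M(U')$. Let $A'$ be generated by the image of $B$ and by these inverses. If a product of generators is invertible in $M_x$, then so is each factor, and each factor is then invertible in $A'$. So $A'\to M_x$ is local.

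By $(*)$, the category $\Lambda$ is filtered, colimits over the neighborhoods of $x$ can be computed over $\Lambda$, and $\varinjlim_\Lambda A=M_x$. Hence $R(M_x)=\varprojlim_\Lambda R(A)$. Let $p_\lambda:R(M_x)\to R(A)$ be the projection.
\end{para}

\begin{para}\label{pf:1}
We prove Theorem \ref{t:gen} (1). For $\lambda=(U,u,A)$, let $q_\lambda$ be the composite $U^\sharp\to\Sigma(M(U))\to\Sigma(A)$. Define a sheaf $F_\lambda$ on $\Sigma(A)$ by
$$F_\lambda(W)=F(U,q_\lambda^{-1}W).$$
These sheaves form a coherent system, since they all come from the one functor $F$. Each $A$ is non-paradoxical by \ref{paradox}. By Proposition \ref{p:local} and Lemma \ref{l:cont},
$$(\pi_*F)_x=\varinjlim_\Lambda\Gamma(\Sigma(A),F_\lambda)\overset{\simeq}\to\varinjlim_\Lambda\Gamma(R(A),F_\lambda)\overset{\simeq}\to\Gamma(R(M_x),H),$$
where $H=\varinjlim_\Lambda p_\lambda^*(F_\lambda|_{R(A)})$.

The element $u$ gives a section of the sheaf $i_x^*(U,q_\lambda^{-1}W)$ over $p_\lambda^{-1}W$. Pulling back along these sections gives a map $H\to i_x^*F$. Its composite with the equivalences above is the map in the theorem. For $r\in R(M_x)$, we have
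$$H_r=\varinjlim_{(\lambda,W)}F(U,q_\lambda^{-1}W),$$
where $W$ runs over the open neighborhoods of $p_\lambda(r)$ in $\Sigma(A)$. The objects $(U,q_\lambda^{-1}W)$, pointed by $u$, are cofinal among the neighborhoods of the point $(x,r)$. This follows from the definition of the topology in \ref{site} and from $(*)$, because a basic open set of $\Sigma(M(U))$ involves only finitely many elements of $M(U)$. Thus $H\to i_x^*F$ is an equivalence on stalks. Under either hypothesis in (1), both sheaves are hypercomplete. So this map is an equivalence, and (1) is proved.
\end{para}

\begin{para}\label{pf:2}
We prove that (a) implies (b), and we prove (3). Assume (a), and assume that the sheaves below are truncated or that all $R(M_x)$ are finite-dimensional. For a sheaf $E$ on $\cC$, the sheaf $i_x^*\pi^*E$ is constant with value $E_x$. By (1) and Proposition \ref{p:shape},
$$(\pi_*\pi^*E)_x\simeq\Gamma(R(M_x),E_x)\simeq E_x.$$
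Hence $E\to\pi_*\pi^*E$ is an equivalence.

Next let $F$ be a sheaf on $\cC_{[:]}$ such that every $i_x^*F$ is constant. By (1), the stalk of $\pi^*\pi_*F\to F$ at $(x,r)$ is the map $\Gamma(R(M_x),i_x^*F)\to(i_x^*F)_r$. This is an equivalence by Proposition \ref{p:shape}. So $F\simeq\pi^*\pi_*F$.
\end{para}

\begin{para}\label{translate}
We pass to ordinary coefficients. A sheaf of sets is a $0$-truncated sheaf of spaces. For a sheaf of groups $G$, the stack $BG$ of $G$-torsors is a $1$-truncated sheaf of spaces. Its space of sections has $\pi_0=H^1(-,G)$, and $\pi_1=H^0(-,G)$ at the trivial torsor. For a complex $F$ of abelian sheaves and $m\in\Z$, let $K(F,m)$ send $U$ to the space associated with $\tau_{\leq0}R\Gamma(U,F[m])$ by the Dold--Kan correspondence. This is a hypercomplete sheaf of spaces, truncated if $F$ is bounded below, and its space of sections has $\pi_0=H^m(-,F)$. The formation of $BG$ and of $K(F,m)$ commutes with stalks, hence with inverse images. Also $\pi_*K(F,m)=K(R\pi_*F,m)$. In particular, (b) implies (c).
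\end{para}

\begin{para}
We prove that (c) implies (a). Suppose that $M_x$ has a paradoxical element. Then there are a neighborhood $(U,u)$ of $x$ and $f,g\in M(U)$ such that $f^{n+1}g=f^n$ and $f$ is not invertible in $M_x$. Regard $U$ as a sheaf, and let $D\subset U$ be the subsheaf where $f$ is locally invertible. Put $E=\Z[U]/\Z[D]$. Then $E_x\neq0$. If $y\in X$ and $E_y\neq0$, then $f$ gives a paradoxical element of $M_y$, so $R(M_y)$ is empty by Proposition \ref{p:shape}. Hence all stalks of $\pi^*E$ vanish, and (c) fails for $E$. This completes the proof of Theorem \ref{t:gen}.
\end{para}

\begin{para}
We prove Theorem \ref{t:fs}. By \ref{logsch}, all $M_x$ are non-paradoxical and all $R(M_x)$ are finite-dimensional. So Theorem \ref{t:gen} and \ref{translate} give every assertion except the one on base change. A strict morphism $g:S'\to S$ induces $g_{[:]}:S'_{[:],\tau}\to S_{[:],\tau}$ by pulling back the pairs $(U,V)$. If a point $x'$ of $S'_\tau$ lies over $x$, then $R(M_{x'})=R(M_x)$ and $g_{[:]}i_{x'}=i_x$. Hence the stalk at $x'$ of $g^*R^m\pi_*F\to R^m\pi'_*g_{[:]}^*F$ is the identity map of $H^m(R(M_x),i_x^*F)$.
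\end{para}

\section{Unbounded complexes in infinite rank}\label{s:ex}

We show that the hypothesis on the dimension of $R(M_x)$ cannot be omitted from Theorem \ref{t:gen} (1) and (3) for sheaves which are not truncated. The example is in the spirit of the Hilbert cube example in \cite{HTT} 6.5.4.8. We use the Zariski topology.

\begin{prop}\label{p:ex}
There are an affine log scheme $S$ charted by a free monoid of countable rank, a point $s\in S$, and a complex $E$ of abelian sheaves on $S$ such that $E_s=0$ and $(R^0\pi_*\pi^*E)_s\neq0$.
\end{prop}

\begin{para}
Let $k$ be a field, and let $B$ be the localization of $k[f_1,g_1,f_2,g_2,\dots]$ at the maximal ideal generated by the variables. For $n\geq1$, let $B_n$ be obtained from $B$ by inverting $f_i+g_i$ for $i\leq n$. Put
$$S=\Spec\Bigl\{(b,b_1,b_2,\dots)\in B\times\prod_nB_n\Bigm| b_n=b\text{ for almost all }n\Bigr\},$$
with the log structure charted by the free monoid on the $f_i$ and $g_i$. The $S_n=\Spec B_n$ are disjoint open and closed subschemes of $S$. Let $s$ be the closed point of $\Spec B\subset S$. It lies in no $S_n$. An element which does not vanish at $s$ has $b\in B^\times$, so every neighborhood of $s$ contains almost all $S_n$.

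For an open set $O$, let $\Z_O$ be the extension by zero of the constant sheaf $\Z$ on $O$. Let $E_n$ be this sheaf for $O=S_n\cap D(f_1g_1\cdots f_ng_n)$, and put $E=\bigoplus_{n\geq1}E_n[n]$. Then $E_s=0$.
\end{para}

\begin{para}\label{class}
For each $i$, the open sets $W_i^+=\{r(f_i,g_i)>1/2\}$ and $W_i^-=\{r(g_i,f_i)>1/2\}$ cover $S_{[:]}$. Put $O_n=\bigcap_{i\leq n}(W_i^+\cap W_i^-)$, with $O_0=S_{[:]}$. We have exact sequences
$$0\to\Z_{O_{n+1}}\to L_n\to\Z_{O_n}\to0,\qquad L_n=\Z_{O_n\cap W_{n+1}^+}\oplus\Z_{O_n\cap W_{n+1}^-}.$$
Splicing them gives a resolution $L=(\cdots\to L_1\to L_0)$ of $\Z$.

On $S_n$, the functions $f_i$ and $g_i$ have no common zero for $i\leq n$. So over $S_n$ we have $W_i^+=\pi^{-1}D(g_i)$ and $W_i^-=\pi^{-1}D(f_i)$ for $i\leq n$. In particular, $\pi^*E_n$ is the direct summand of $\Z_{O_n}$ supported over $S_n$. The maps $L_n\to\Z_{O_n}\to\pi^*E_n$ form a morphism of complexes $L\to\pi^*E$. It defines a class $\alpha\in H^0(S_{[:]},\pi^*E)$.
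\end{para}

\begin{para}
To prove Proposition \ref{p:ex}, it remains to show that $\alpha$ is non-zero over each $S_n$. Over $S_n$, the first $n$ exact sequences in \ref{class} are inverse images of exact sequences on $S_n$. Their connecting maps send $1\in H^0(S_n,\Z)$ to a class $\alpha_n\in H^n(S_n,E_n)$, and $\alpha$ restricts to $\pm\pi^*\alpha_n$. By Theorem \ref{t:gen} (2), it suffices to show $\alpha_n\neq0$.

Consider the $3^n$ points of $S_n$ whose ideals are generated by subsets of $\{f_1,g_1,\dots,f_n,g_n\}$ containing no pair $\{f_i,g_i\}$. They form a subspace homeomorphic to $T^n$, where $T$ has one generic point and two closed points. We have $R\Gamma(T,\Z)=\Z$, so $R\Gamma(T,\Z_{T\smallsetminus\{t\}})=0$ for either closed point $t$. By the K\"unneth formula, the middle terms of the $n$ exact sequences have no cohomology on $T^n$. So the connecting maps are bijective on $T^n$, and $\alpha_n\neq0$.
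\end{para}

\section{Non-commutative GAGA and change of base field}\label{s:GAGA}

Theorem \ref{t:fs} (2) also computes the cohomology of closed subsets of $S_{[:]}$. We use this to extend \cite{KNU} Theorems 5.2 and 5.3 to non-commutative $H^1$. In this section, $S$ is an fs log scheme whose log structure comes from the Zariski site. A closed subset $Y$ of $S_{[:]}$ defines a closed subtopos $\iota:Y_\tau\to S_{[:],\tau}$, as in \cite{KNU} 2.7.

\begin{prop}\label{p:closed}
Let $Y\subset S_{[:]}$ be closed. Then $Z=\pi(Y)$ is closed. Give $Z$ the reduced scheme structure and the induced log structure. If the fibers of $Y\to Z$ have trivial shape, then $\Gamma(Z_\tau,F)\overset{\simeq}\to\Gamma(Y_\tau,F)$ for every truncated sheaf of spaces $F$ on $S_\tau$.
\end{prop}

\begin{pf}
Let $Y_x\subset R(M_x)$ be the fiber of $Y$. For a truncated sheaf $H$ on $Y_\tau$, Theorem \ref{t:gen} (1) gives $(\pi_*\iota_*H)_x=\Gamma(Y_x,H)$. Take $\tau=\Zar$ and let $H$ be the initial sheaf. Then $\pi_*\iota_*H$ is a subsheaf of the final sheaf whose stalks are non-empty exactly outside $Z$. So $Z$ is closed.

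Now take $H=\iota^*\pi^*F$. Then $\pi_*\iota_*H$ is final outside $Z$, and $F\to\pi_*\iota_*H$ is an equivalence at the points over $Z$. So $\pi_*\iota_*H$ is the direct image of the restriction of $F$ to $Z_\tau$.
\end{pf}

\begin{para}\label{typeC}
Given an fs chart $P$ of $S$, let $C_S(\pe)\subset S_{[:]}$ be the inverse image of $C(\pe)\subset\Sigma(P)$. An intersection $\bigcap_{j=1}^nC_S(\pe_j)$ satisfies the hypothesis of Proposition \ref{p:closed}. Indeed, it is empty unless the $\pe_j$ form a chain. If they do, repeated use of Lemma \ref{l:prod} shows that each non-empty fiber is a finite product of ratio spaces of fine monoids. Such a product has trivial shape by Proposition \ref{p:shape} and Lemma \ref{l:VB}.

As in \cite{KNU} 5.1, we consider closed sets $Y$ which are, locally on $S$, finite unions of such intersections. If $S$ is locally of finite type over $\C$, we denote by $Y^\an$ the corresponding closed subset of the analytic space of ratios $S^\an_{[:]}$. We put $Y^{\an,\log}=Y^\an\times_{S^\an}S^{\log}$, where $S^{\log}$ is the space of \cite{KN}. A sheaf of groups on $S_\ket$ is \emph{constructible} if it is k\'et locally the inverse image of a constructible \'etale sheaf of finite groups. The hypotheses on $G$ below are the usual ones for schemes without log structure.
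\end{para}

\begin{thm}\label{t:GAGA}
Assume that $S$ is locally of finite type over a separably closed field $k$, and let $Y$ be as in $\ref{typeC}$. Let $\tau=\et$ or $\ket$. Let $G$ be a constructible sheaf of finite groups on $S_\tau$ whose stalks have order invertible in $k$.

$(1)$ If $k=\C$, then $H^1_\tau(Y,G)$ is equal to $H^1(Y^\an,G)$ for $\tau=\et$, and to $H^1(Y^{\an,\log},G)$ for $\tau=\ket$.

$(2)$ If $k'$ is a separably closed extension of $k$, then $H^1_\tau(Y,G)=H^1_\tau(Y_{k'},G)$.
\end{thm}

\begin{pf}
Let $Y'$ denote $Y^\an$, $Y^{\an,\log}$ or $(Y_{k'})_\tau$, according to the case. For an fs log scheme $U$, define $U'$ likewise. We prove that $\Gamma(Y_\tau,BG)\to\Gamma(Y',BG)$ is an equivalence. This can be checked locally on $S$. So we may assume that $S$ is affine and that $Y=Y_1\cup\dots\cup Y_l$, where each $Y_i$ is an intersection as in \ref{typeC}. On stalks one sees that $\Gamma(Y_\tau,BG)$ is the limit of the $\Gamma((\bigcap_{i\in J}Y_i)_\tau,BG)$ over the non-empty subsets $J$ of $\{1,\dots,l\}$. The same holds for $Y'$. So we may assume $l=1$.

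Put $Z=\pi(Y)$. Then $\Gamma(Y_\tau,BG)=\Gamma(Z_\tau,BG)$ by Proposition \ref{p:closed}. Similarly $\Gamma(Y',BG)=\Gamma(Z',BG)$. In (2), this is again Proposition \ref{p:closed}. In (1), it is Lemma \ref{l:VB}, since $S^\an_{[:]}\to S^\an$ is proper and separated with the same fibers (\cite{KNU4} 4.2). It remains to show that $BG$ on $Z_\tau$ is the direct image of $BG$ on $Z'$. This amounts to the following two statements, for all sufficiently small affine $U\in Z_\tau$.

\smallskip

($\alpha$) $H^0_\tau(U,G)=H^0(U',G)$.

($\beta$) Every $G$-torsor on $U'$ becomes trivial over a $\tau$-covering of $U$.

\smallskip

\noindent For $\tau=\et$, these hold because $H^0$ and $H^1$ of such a sheaf $G$ on a $k$-scheme of finite type are unchanged on passing to $U^\an$ or to $U_{k'}$ (\cite{SGA4} XVI 4.1 and 1.6).

Let $\tau=\ket$. We may assume that $G$ comes from a constructible \'etale sheaf $G_0$ on $U$, and that $U$ has an fs chart $P$ with $P^\gp$ torsion free. Let $\varepsilon$ be the projection $U^{\log}\to U^\an$ or $(U_{k'})_\ket\to(U_{k'})_\et$. Then $\varepsilon_*G=G_0$, and the stalk of $R^1\varepsilon_*G$ at $y$ is the set of conjugacy classes of continuous homomorphisms $I_y\to G_{0,y}$. Here $I_y$ is the fundamental group of the torus $\varepsilon^{-1}(y)$, or the log inertia group (\cite{KN}, \cite{I}). So ($\alpha$) follows from the \'etale case.

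Choose $n$ invertible in $k$ and divisible by the orders of all stalks of $G_0$. The k\'et covering $U_n=U\otimes_{\Z[P]}\Z[P^{1/n}]$ replaces each abelian group $I_y$ by its subgroup of $n$-th powers, on which all homomorphisms to $G_{0,y}$ are trivial. Hence the pullback to $U_n'$ of a $G$-torsor on $U'$ has trivial image in $R^1\varepsilon_*G$. It therefore comes from a $G_0$-torsor on $U_n^\an$ or $(U_{n,k'})_\et$. By the \'etale case, that torsor is trivial \'etale locally on $U_n$. This proves ($\beta$).
\end{pf}

\end{document}
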